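\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\vep}{\varepsilon}
\newcommand{\cf}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exponential localization and anomalous fluctuations\\
in stationary multicomponent coagulation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary solutions of the multicomponent Smoluchowski equation with a source.
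Ferreira, Lukkarinen, Nota and Vel\'azquez showed, without a rate, that the composition of large
clusters approaches that of the source. Under the same assumptions, we prove that the fraction of
clusters of size $R$ whose composition deviates by more than $\vep$ is at most
$C\exp(-c\vep^{1/\kappa}R)$, for some $\kappa>0$. This also yields localization for a class of
strongly non-isotropic kernels. For the Brownian kernel with a source of monomers of unequal
volumes we find the optimal exponent. It is not the central limit value $1/2$, but the root
$\kappa_*\approx0.323$ of an explicit equation, and the rescaled deviation converges to a
non-Gaussian law supported on a line. Within a family of kernels of Brownian type, the optimal
exponent takes every value in $(0,1/2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Atmospheric particles grow from a steady supply of small molecules which stick together when they
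collide (cf.~\cite{Fried}). Several chemical species, or \emph{monomer types}, usually take part,
and the behaviour of a particle depends on the proportions in which it contains them. One would
therefore like to know how much these proportions vary among particles of a given large size. We
study this question for the steady states in which injection balances coagulation.

A cluster is described by a vector $x\in\R^d_*:=[0,\infty)^d\setminus\{0\}$, $d\ge2$, whose entry
$x_j$ is the amount of monomers of type $j$. Its size is $|x|=\sum_j|x_j|$ and its composition is
$\theta(x)=x/|x|$. A stationary distribution $f$ solves
\begin{equation}\label{eq:stat}
0=\frac12\int_{\{0<y<x\}}K(x-y,y)f(x-y)f(y)\,dy-f(x)\int_{\R^d_*}K(x,y)f(y)\,dy+\eta(x).
\end{equation}
Here $K$ is the coagulation kernel, $\eta$ is the source, and $y<x$ means that $y\le x$
componentwise and $y\neq x$. We allow $f$ and $\eta$ to be measures, so that the discrete equation
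is included.

\subsection{Coagulation kernel assumptions}

We work with the kernels of \cite{Loc}. They are continuous and symmetric, and they satisfy
\begin{equation}\label{eq:K}
c_1\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p}\le K(x,y)\le
c_2\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p},\qquad \gamma+2p<1,
\end{equation}
with $\gamma,p\in\R$ and $0<c_1\le c_2$. Given the two bounds, the condition $\gamma+2p<1$ is
necessary and sufficient for stationary solutions to exist \cite{Ex}. For $d=1$, see
\cite{One,Lau}.

The sharp results concern the \emph{kernels of Brownian type}
\begin{equation}\label{eq:Br}
K(x,y)=\Big(\frac{V(x)}{V(y)}\Big)^{a}+2\mu+\Big(\frac{V(y)}{V(x)}\Big)^{a},\qquad
V(x)=\sum_{j=1}^dv_jx_j,\qquad 0<a<\tfrac12,\quad\mu>0,
\end{equation}
where $v_j>0$ is the volume of a monomer of type $j$. They satisfy \eqref{eq:K} with $\gamma=0$
and $p=a$. The choice $a=\frac13$, $\mu=1$ gives Smoluchowski's Brownian kernel
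$(V(x)^{1/3}+V(y)^{1/3})(V(x)^{-1/3}+V(y)^{-1/3})$.

\subsection{The rate of localization}

Let
\[
J_0=\int x\,\eta(dx),\qquad \theta_0=\frac{J_0}{|J_0|},\qquad
S_R=\{R\le|x|\le R/b\},\qquad P_R=\frac{f(\,\cdot\,\cap S_R)}{f(S_R)},
\]
where $b\in(0,1)$ is the constant of Proposition~\ref{prop:growth} below. Thus $P_R$ is the law of
a randomly chosen cluster with size of order $R$. The main theorem of Ferreira, Lukkarinen, Nota
and Vel\'azquez \cite[Theorem 3.1]{Loc} states that
\begin{equation}\label{eq:loc}
\lim_{R\to\infty}P_R\big(|\theta-\theta_0|\le\delta(R)\big)=1
\end{equation}
for some function $\delta(R)\to0$. (Their formulation has an additional weight $|x|^{1-d}$, which
varies by a bounded factor on $S_R$.) The proof uses dominated convergence and compactness, and it
gives no bound on $\delta(R)$ or on the speed of convergence.

Localization has since been proved for time-dependent mass conserving solutions \cite{Time}, again
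without a rate, and for multiplicative kernels \cite{HKS}. Franco and Kepka \cite{FK} obtain a rate
near the gelation time in a model with bilinear kernels, whose moments obey closed equations. In
the physics literature, the composition is found to have Gaussian fluctuations of order $R^{-1/2}$
for solvable kernels \cite{KBN} and in models with composition-independent kernels \cite{Lush,MLK}.
We know of no earlier rate for stationary solutions in the class \eqref{eq:K}, or for the Brownian
kernel with unequal monomer volumes.

We prove that \eqref{eq:loc} always holds with a negative power of $R$ in place of $\delta(R)$, and
that the fraction of clusters outside a fixed cone around $\theta_0$ is exponentially small in $R$.
The estimate survives multiplication by anisotropic weights, and so gives a partial answer to the
question on strongly non-isotropic kernels raised in \cite[Section 1.1]{Loc}.

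The solvable cases suggest that the correct power is $R^{-1/2}$. This is false already for the
Brownian kernel. For the kernels \eqref{eq:Br} with a source of monomers of unequal volumes, we show
that \eqref{eq:loc} holds \emph{if and only if} $R^{\kappa_*}\delta(R)\to\infty$, with an explicit
$\kappa_*<\frac12$. The reason is that large clusters carry, on average, an excess of the bulkier
monomers, and the relative excess decays more slowly than $R^{-1/2}$. A similar competition between
a characteristic exponent and the value $\frac12$ is known for random fragmentation trees \cite{JN}.

To compute $\kappa_*$ we first prove that the volume distribution behaves like $v^{-3/2}$. This is
the classical prediction, and Krapivsky and Connaughton \cite{KC} computed its amplitude for $\mu=1$
from a power law ansatz. It does need a proof, because some homogeneous kernels in the class
\eqref{eq:K} have oscillating constant flux solutions \cite{Osc}.

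\subsection{Main notations and structure}

We write $t_\pm=\max\{\pm t,0\}$, and $e_1,\dots,e_d$ is the standard basis of $\R^d$. Given $f$ and
a function $\varphi$, we set
\[
\Pi(dx,dy)=K(x,y)f(dx)f(dy),\qquad D\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y).
\]
The space of linear functions $\ell:\R^d\to\R$ with $\int\ell\,d\eta=0$, or equivalently
$\ell(\theta_0)=0$, is denoted by $\mathcal L$. It is spanned by the functions
$x_j-\theta_{0,j}\sum_ix_i$. The letters $c,C$ stand for positive constants which may change from
line to line.

Section~\ref{sec:def} fixes the notion of solution and Section~\ref{sec:main} states the results.
Section~\ref{sec:tools} gathers the tools. The general estimate is proved in
Section~\ref{sec:general}. Sections~\ref{sec:size} and~\ref{sec:brown} treat the kernels of Brownian
type and do not depend on Section~\ref{sec:general}.

\section{Steady state solutions}\label{sec:def}

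Throughout the paper, $\eta\ne0$ is a finite non-negative measure supported in $\{1\le|x|\le L\}$,
where $L>1$. We use the solution concept of \cite[Definition 2.1]{Loc}.

\begin{definition}\label{def:sol}
A \emph{stationary injection solution} of \eqref{eq:stat} is a non-negative Radon measure $f$ on
$\R^d_*$, supported in $\{|x|\ge1\}$, such that $\int|x|^{\gamma+p}\,df<\infty$ and
\begin{equation}\label{eq:weak}
\frac12\iint D\varphi\,d\Pi+\int\varphi\,d\eta=0\qquad\text{for all }\varphi\in C^1_c(\R^d_*).
\end{equation}
\end{definition}

Such solutions exist by \cite{Ex}. We do not need uniqueness, since the results hold for every
solution. As in \cite{Loc}, a solution $(n_\alpha)$ of the discrete equation with source
$(s_\alpha)$, $\alpha\in\N_0^d\setminus\{0\}$, is identified with $f=\sum n_\alpha\delta_\alpha$ and
$\eta=\sum s_\alpha\delta_\alpha$.

The moment condition gives $\Pi(\{|x|\le R\})<\infty$ for all $R$. Hence \eqref{eq:weak} says that
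two Radon measures coincide: the first marginal of $\Pi$, and the sum of $\eta$ and the image of
$\frac12\Pi$ under $(x,y)\mapsto x+y$. It follows that \eqref{eq:weak} holds for all bounded Borel
functions with bounded support. For the kernels \eqref{eq:Br} we have $K\le C|x|^a|y|^a$ on the
support of $f\otimes f$. Then $\Pi$ is finite and all bounded Borel functions are admissible.

\section{Main results}\label{sec:main}

The first theorem has the same hypotheses as \cite[Theorem 3.1]{Loc}.

\begin{theorem}\label{thm:general}
Let $K$ be continuous and symmetric and satisfy \eqref{eq:K}. There are $\kappa\in(0,\frac12)$ and
$c,C>0$, depending only on $\gamma,p,c_1,c_2,d$, such that every stationary injection solution
satisfies
\begin{equation}\label{eq:main}
P_R\big(|\theta-\theta_0|>\vep\big)\le C\exp\Big(-c\,\vep^{1/\kappa}\,\frac RL\Big)
\qquad\text{for all }R>L,\ \vep>0.
\end{equation}
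In particular, \eqref{eq:loc} holds whenever $R^\kappa\delta(R)\to\infty$.
\end{theorem}

Through the identification above, this also sharpens the discrete result
\cite[Theorem 3.2]{Loc}. Moreover, the exponential decay allows us to leave the class
\eqref{eq:K}.

\begin{corollary}\label{cor:aniso}
Let $K(x,y)=w(x)w(y)K_0(x,y)$, where $K_0$ is as in Theorem~\ref{thm:general} and $w$ is positive
and continuous. Let $f$ be as in Definition~\ref{def:sol}, with the moment condition replaced by
$\int|x|^{\gamma+p}w\,df<\infty$. Then \eqref{eq:main} holds with the additional factor
$\sup_{S_R}w/\inf_{S_R}w$ on the right. If $\log w(x)=o(|x|)$ as $|x|\to\infty$, then
\eqref{eq:loc} holds for some $\delta(R)\to0$.
\end{corollary}

\begin{remark}
The weight $w(x)=\prod_j(1+x_j)^{a_j}$, with arbitrary real $a_j$, gives kernels with a different
power law along each axis. For these one can take $\delta(R)=R^{-\kappa'}$ for any
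$\kappa'\in(0,\kappa)$.

The condition $\log w=o(|x|)$ cannot be relaxed to $O(|x|)$. Take $d=2$, $K_0=1$ and
$\eta=\delta_{e_1}+\delta_{e_2}$. For $w=1$ there is a solution under which $x_1$, given $|x|$, is
binomial with parameter $\frac12$ (cf.~\cite{Lush,KBN}). Dividing it by $w=e^{-x_1}$ gives a solution
for the weighted kernel which concentrates at $\theta_1=e/(1+e)$ instead of $\frac12$. The binomial
solution also shows that, for small fixed $\vep$, the decay in \eqref{eq:main} cannot be faster than
exponential.
\end{remark}

We turn to the kernels \eqref{eq:Br}. From now on the index $\beta$ runs over $\{-a,0,a\}$, and
\begin{equation}\label{eq:mug}
\mu_{\pm a}=1,\qquad\mu_0=2\mu,\qquad
g_\beta=-\Gamma\big(\beta-\tfrac12\big)=\int_0^\infty(1-e^{-v})v^{\beta-3/2}\,dv>0.
\end{equation}
Thus $K(x,y)=\sum_\beta\mu_\beta V(x)^\beta V(y)^{-\beta}$.

\begin{theorem}\label{thm:size}
Let $K$ be given by \eqref{eq:Br} and let $f$ be a stationary injection solution. Then, for every
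$\phi\in C_c(0,\infty)$,
\[
\lim_{R\to\infty}R^{1/2}\int\phi\Big(\frac{V(x)}R\Big)f(dx)=N\int_0^\infty\phi(v)v^{-3/2}\,dv,
\qquad N=\Big(\frac{V(J_0)}{\mu g_0^2+g_ag_{-a}}\Big)^{1/2}.
\]
\end{theorem}

Let $\kappa_*=\kappa_*(a,\mu)$ be the root in $(\frac12-a,\frac12)$ of
\begin{equation}\label{eq:kappa}
\Gamma\big(a-\tfrac12\big)\Gamma\big(\tfrac12-a-\kappa\big)
+2\mu\,\Gamma\big(-\tfrac12\big)\Gamma\big(\tfrac12-\kappa\big)
+\Gamma\big(-a-\tfrac12\big)\Gamma\big(\tfrac12+a-\kappa\big)=0.
\end{equation}
It exists and is unique by Lemma~\ref{lem:symbol}. Put $\nu=1-\kappa_*$ and $m_0=m_1=1$, and define
$m_k$ for $k\ge2$ recursively by
\begin{equation}\label{eq:rec}
\sum_{i=0}^k\binom ki m_im_{k-i}\sum_\beta\mu_\beta\,
\Gamma\big(i\nu+\beta-\tfrac12\big)\Gamma\big((k-i)\nu-\beta-\tfrac12\big)=0.
\end{equation}
The coefficient of $m_k$ in this equation is strictly negative.

\begin{theorem}\label{thm:brown}
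Let $K$ be given by \eqref{eq:Br}, with $v_1,\dots,v_d$ not all equal, and let
$\eta=\sum_js_j\delta_{e_j}$ with all $s_j>0$. Every stationary injection solution has the following
properties.
\begin{itemize}
\item[(i)] The estimate \eqref{eq:main} holds with $\kappa=\kappa_*$, for some $c,C>0$.
\item[(ii)] There is $\xi\in\R^d\setminus\{0\}$ such that, under $P_R$,
\[
|x|^{\kappa_*}\big(\theta(x)-\theta_0\big)\longrightarrow Z\xi\qquad\text{in law as }R\to\infty.
\]
Here $Z$ is a real random variable whose law is determined by $\E Z^k=m_k$. It is unbounded and not
Gaussian. Moreover, $\sum_j\xi_j=0$, and $\xi_i/s_i<\xi_j/s_j$ if and only if $v_i<v_j$.
\item[(iii)] The limit \eqref{eq:loc} holds if and only if $R^{\kappa_*}\delta(R)\to\infty$.
\end{itemize}
As $(a,\mu)$ varies, $\kappa_*$ takes every value in $(0,\frac12)$.
\end{theorem}

For the Brownian kernel, solving \eqref{eq:kappa} numerically gives $\kappa_*\approx0.323$. This
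numerical value is not used in the proofs.

\begin{remark}
By (iii), the estimate \eqref{eq:main} fails for these solutions if $\kappa>\kappa_*$. Hence no
single exponent works for all kernels in the class \eqref{eq:K}, and in this sense the form of
Theorem~\ref{thm:general} is optimal. For an individual kernel, the exponent produced by its proof
need not be the best one.

Neither $\kappa_*$ nor the law of $Z$ depends on $d$, the $v_j$ or the $s_j$. Still, it is essential
that the volumes are not all equal. If they are equal, a one-component solution yields a solution
with multinomial compositions, as in \cite{Lush}, and its fluctuations are of order $R^{-1/2}$.
\end{remark}

The proof of Theorem~\ref{thm:general} starts from the quadratic test function and the dissipation
identity of \cite{Loc}. The new observation is that the dissipation over a bounded range of scales
controls the whole variance of the composition carried by the flux. This variance therefore decays
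geometrically. An exponential test function and an induction on the cluster size then give
\eqref{eq:main}. Theorem~\ref{thm:size} follows from an entropy inequality for Laplace transforms.
For Theorem~\ref{thm:brown} we show that a cumulative mean of the deviation has a sign. Tauberian
theorems then give its exact order, and the higher moments follow by induction.

\section{Technical tools}\label{sec:tools}

\subsection{Growth bounds and normalization}\label{sec:norm}

The following bounds are proved in \cite{Ex} and restated in \cite[Proposition 4.3]{Loc}.

\begin{proposition}\label{prop:growth}
Let $K$ be as in Theorem~\ref{thm:general}. There are $b\in(0,1)$ and $c,C>0$, depending only on
$\gamma,p,c_1,c_2,d$, such that every stationary injection solution satisfies
\begin{align*}
f(\{R/2\le|x|\le R\})&\le C|J_0|^{1/2}R^{-(1+\gamma)/2}&&\text{for }R>0,\\
f(S_R)&\ge c\,|J_0|^{1/2}R^{-(1+\gamma)/2}&&\text{for }R>L.
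\end{align*}
\end{proposition}

For Theorem~\ref{thm:general} we make two reductions. First, following \cite[Section 4.1]{Loc}, we
replace $f$ by $|x|^{-p}f$ and $K$ by $|x|^p|y|^pK$. This preserves $\Pi$, turns $(\gamma,p)$ into
$(\gamma+2p,0)$, and changes $P_R$ by a factor of at most $b^{-|p|}$. So we may take $p=0$.

Second, we push $f$ and $\eta$ forward by $x\mapsto x/L$, multiply them by
$(L^{1+\gamma}/|J_0|)^{1/2}$ and $L/|J_0|$ respectively, and replace $K$ by $L^{-\gamma}K(Lx,Ly)$.
This preserves \eqref{eq:K} and \eqref{eq:weak}.

In the resulting \emph{normalized setting}, $f$ is supported in $\{|x|\ge r_0\}$ with $r_0=1/L$, the
source is supported in $\{r_0\le|x|\le1\}$, and $\int|x|\,d\eta=1$. With $\sigma=(1-\gamma)/2>0$, we
have
\begin{equation}\label{eq:G}
f(\{R/2\le|x|\le R\})\le CR^{\sigma-1}\quad(R>0),\qquad f(S_R)\ge cR^{\sigma-1}\quad(R>1).
\end{equation}
Summation over dyadic shells gives
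\begin{equation}\label{eq:G2}
\int_{|x|\le R}|x|\,df\le CR^\sigma,\qquad\int_{|x|\ge R}|x|^\gamma\,df\le CR^{-\sigma}\qquad(R>0).
\end{equation}
None of these constants depends on $r_0$.

\subsection{Flux estimates}

In the normalized setting, we define the flux of a locally bounded Borel function $\varphi$ through
$\{|x|=R\}$ by
\[
\F_R[\varphi]=\iint_{|x|\le R<|x|+|y|}\varphi(x)\,\Pi(dx,dy).
\]

\begin{lemma}\label{lem:flux}
For $R\ge1$,
\begin{equation}\label{eq:F1}
\F_R[\varphi]=\int\varphi\,d\eta+\frac12\iint_{|x|+|y|\le R}D\varphi\,d\Pi.
\end{equation}
If in addition $\varphi\ge0$, then
\begin{equation}\label{eq:F2}
\frac cR\int_{R/2}^R\F_z[\varphi]\,dz\le R^{-\sigma}\int_{|x|\le R}\varphi\,df\le C\,\F_R[\varphi].
\end{equation}
\end{lemma}

\begin{proof}
The identity is \eqref{eq:weak} for the test function $\varphi\cf{|x|\le R}$.

For the second inequality, keep only $y\in S_{2R}$ in $\F_R$. By \eqref{eq:G}, for $|x|\le R$ we have
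$\int_{S_{2R}}K(x,y)f(dy)\ge cR^{\gamma+\sigma-1}=cR^{-\sigma}$.

For the first inequality, the set of $z\in[R/2,R]$ with $|x|\le z<|x|+|y|$ has length at most
$\min\{R,|y|\}$. It is empty unless $|x|\le R$ and $|x|+|y|>R/2$, and in that case $|x|+|y|$ is
comparable to $R+|y|$. It remains to use Fubini's theorem and the bound
\[
\int(R+|y|)^\gamma\min\{1,|y|/R\}\,f(dy)\le CR^{-\sigma},
\]
which follows from \eqref{eq:G2}.
\end{proof}

\subsection{An elementary inequality}

Let $h(t)=e^{t_+}-1$ and $\psi(t)=h(t)-t_+$. Both functions are non-negative and non-decreasing.

\begin{lemma}\label{lem:elem}
For all $t,t'\in\R$ and $\omega\in(0,1]$,
\begin{gather*}
\psi(t+t')\le\psi(t)e^{-t'_-}+\psi(t')e^{-t_-}+h(t)h(t'),\\
h(t+\log\omega)\le\omega h(t),\qquad h(t)\le2\psi(t)+\cf{t>0}.
\end{gather*}
\end{lemma}

\begin{proof}
The first inequality is an equality if $t$ and $t'$ have the same sign. Otherwise it holds because
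$e^{-t}\psi(t)$ is non-decreasing. The second follows from $\omega e^t-1\le\omega(e^t-1)$, and the
third from $t\le\frac12t^2+\frac12\le\psi(t)+\frac12$ for $t>0$.
\end{proof}

\subsection{Tauberian theorems}

We use three classical results, written in multiplicative variables. They can be found in
\cite[Chapters II and V]{Widder} and \cite[Chapters II and III]{Kor}.

\begin{proposition}\label{prop:taub}
Let $M\ge0$ be locally integrable on $(0,\infty)$ and vanish near $0$. Suppose that
$\widehat M(w)=\int_0^\infty M(v)v^{-w-1}dv$ has a finite abscissa of convergence $w_c$.
\begin{itemize}
\item[(a)] \emph{(Landau)} $\widehat M$ has no holomorphic extension to a neighbourhood of $w_c$.
\item[(b)] \emph{(Wiener--Ikehara)} If $w_c>-1$ and $\widehat M(w)-A/(w-w_c)$ extends continuously
to $\re w\ge w_c$, then $v^{-1-w_c}\int_0^vM\to A/(1+w_c)$ as $v\to\infty$.
\end{itemize}
\end{proposition}

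Let $\mathcal W$ be the class of continuous functions $W$ on $(0,\infty)$ with
$\sum_{j\in\mathbb Z}\max_{[2^j,2^{j+1}]}|W|<\infty$.

\begin{proposition}[Wiener's second Tauberian theorem]\label{prop:wiener}
Let $\varrho$ be a signed Radon measure on $(0,\infty)$ with $\sup_{R>0}|\varrho|([R,2R])<\infty$,
and let $z\in\R$. Suppose that
\begin{equation}\label{eq:wiener}
\lim_{q\to0}\int W(qv)\,\varrho(dv)=z\int_0^\infty W(v)\frac{dv}v
\end{equation}
holds for one $W\in\mathcal W$ such that $\int_0^\infty W(v)v^{i\tau-1}dv\neq0$ for all real $\tau$.
Then it holds for all $W\in\mathcal W$.
\end{proposition}

\subsection{The characteristic equation}

With the notation \eqref{eq:mug}, define the holomorphic function
\[
\Psi(w)=\sum_\beta\mu_\beta g_{-\beta}\frac{\Gamma(w+a+\beta)}{\Gamma(w)}
=g_a+2\mu g_0\frac{\Gamma(w+a)}{\Gamma(w)}+g_{-a}\frac{\Gamma(w+2a)}{\Gamma(w)},\qquad\re w>-a.
\]
For $\kappa\in(\frac12-a,\frac12)$, equation \eqref{eq:kappa} is equivalent to
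$\Psi(\frac12-a-\kappa)=0$.

\begin{lemma}\label{lem:symbol}
The function $\Psi$ has exactly one zero $w_*$ in $(-a,\infty)$. This zero is simple, lies in
$(-a,0)$, and is the only zero in $\{\re w\ge w_*\}$. Moreover, $\Psi(w)\to-\infty$ as
$w\downarrow-a$. The range of $\kappa_*(a,\mu)=\frac12-a-w_*$ is $(0,\frac12)$.
\end{lemma}

\begin{proof}
Analytic continuation of the Beta integral gives, for $0<r<1$ and $\re w>-r$,
\[
\frac{\Gamma(w+r)}{\Gamma(w)}=\frac r{\Gamma(1-r)}\int_0^1(1-t^w)\,t^{r-1}(1-t)^{-1-r}\,dt.
\]
Taking $r=a$ and $r=2a$, we see that $\Psi'>0$ on $(-a,\infty)$ and that $\re\Psi(w)>\Psi(\re w)$ for
non-real $w$. Also $\Psi(0)=g_a>0$, and $\Psi\to-\infty$ at $-a$ because $\Gamma(-a)<0$. This proves
the claims about the zeros.

By the implicit function theorem, $\kappa_*$ is continuous in $(a,\mu)$. It tends to $\frac12$ as
$a\to0$, since $\frac12-a<\kappa_*<\frac12$. For fixed $a$ and $w\in(-a,0)$ we have $\Psi(w)<0$ when
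$\mu$ is large. Hence $\kappa_*\to\frac12-a$ as $\mu\to\infty$, and this is arbitrarily small for $a$
close to $\frac12$.
\end{proof}

\section{Localization estimates for general kernels}\label{sec:general}

In this section we prove Theorem~\ref{thm:general} and Corollary~\ref{cor:aniso}. We work in the
normalized setting of Section~\ref{sec:norm} and fix $\ell\in\mathcal L$ with $|\ell(x)|\le|x|$. The
constants depend only on the parameters listed in Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:power}
There is $\kappa\in(0,\frac12)$ such that
\begin{equation}\label{eq:L1}
\int_{|x|\le R}|\ell|\,df\le CR^{\sigma-\kappa}\qquad\text{for all }R>0.
\end{equation}
\end{lemma}

\begin{proof}
Put $t(x)=\ell(x)/|x|$ and $E(R)=\F_R[\,|x|t^2\,]$ for $R\ge1$. We have
\[
D(|x|t^2)(x,y)=-\frac{|x||y|}{|x|+|y|}\big(t(x)-t(y)\big)^2.
\]
By \eqref{eq:F1}, $E$ is non-increasing and $E\le1$. The same identity gives $\F_z[\,|x|\,]=1$ and
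$\F_z[\ell]=0$ for $z\ge1$. Hence, for every $\tau\in\R$ and $1\le z\le R$,
\[
\F_z[\,|x|(t-\tau)^2\,]=E(z)+\tau^2\ge E(R).
\]
The first inequality in \eqref{eq:F2} now yields
\begin{equation}\label{eq:coerc}
\int_{|x|\le R}|x|\,(t(x)-\tau)^2\,f(dx)\ge cR^\sigma E(R)\qquad\text{for all }\tau\in\R,\ R\ge2.
\end{equation}

Let $A=1+2/b$. If $|x|\le R$ and $y\in S_{2R}$, then $R<|x|+|y|\le AR$. We subtract \eqref{eq:F1} at
$AR$ from \eqref{eq:F1} at $R$, keep only these pairs, and use \eqref{eq:coerc} with $\tau=t(y)$.
For $R\ge2$ this gives
\begin{align*}
E(R)-E(AR)&\ge cR^\gamma\int_{S_{2R}}f(dy)\int_{|x|\le R}|x|\big(t(x)-t(y)\big)^2f(dx)\\
&\ge cR^{\gamma+2\sigma-1}E(R)=cE(R).
\end{align*}
By iteration, $E(R)\le CR^{-2\kappa}$ for $R\ge1$, with some $\kappa>0$ which we may take smaller
than $\frac12$. By \eqref{eq:F2}, $\int_{|x|\le R}|x|t^2\,df\le CR^{\sigma-2\kappa}$. The
Cauchy--Schwarz inequality and \eqref{eq:G2} then give \eqref{eq:L1} for $R\ge1$. For $R<1$ the claim
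follows directly from \eqref{eq:G2}.
\end{proof}

We next pass to exponential moments. Let $m=1+|\gamma|$ and $\rho\ge1$, and let
$\delta_0\in(0,1]$ be a constant to be chosen. Set
\[
\lambda=\delta_0\rho^{\kappa-1}\le1,\qquad
U(x)=\lambda\ell(x)-\frac{2m|x|}\rho+m\log\Big(1+\frac{|x|}\rho\Big),
\]
so that
\begin{equation}\label{eq:U}
\lambda\ell(x)-2m|x|/\rho\le U(x)\le\lambda\ell(x)-|x|/\rho.
\end{equation}
The logarithm serves to handle negative $\gamma$.

\begin{lemma}\label{lem:exp}
If $\delta_0$ is a sufficiently small constant, then $\F_R[\psi(U)]\le\delta_0/\rho$ for all
$R,\rho\ge1$.
\end{lemma}

\begin{proof}
In this proof $c,C$ do not depend on $\delta_0$. Write
\[
\varphi=\psi(U),\qquad G=h(U),\qquad\chi=1-e^{-U_-},\qquad
\omega(y)=\min\big\{1,\,2^m(1+|y|/\rho)^{-m}\big\}.
\]

\emph{Step 1: the basic inequality.} If $|y|\le|x|$, then
\[
1+\frac{|x|+|y|}\rho\le\Big(1+\frac{|x|}\rho\Big)\min\Big\{1+\frac{|y|}\rho,\,2\Big\},
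\]
and hence $U(x+y)\le U(x)+U(y)+\log\omega(y)$. Lemma~\ref{lem:elem}, with $t=U(x)$ and
$t'=U(y)+\log\omega(y)\le U(y)$, gives
\[
D\varphi(x,y)\le-\varphi(x)\chi(y)-\varphi(y)\chi(x)+G(x)\omega(y)G(y)\qquad\text{for }|y|\le|x|.
\]
Define the non-decreasing function
\[
Q(R)=\int\varphi\,d\eta+\iint_{|y|\le|x|\le R}G(x)\omega(y)G(y)\,d\Pi,\qquad R\in\R.
\]
Since $|y|\ge r_0$ on the support of $f$, \eqref{eq:F1} and the symmetry of $\Pi$ imply
\begin{equation}\label{eq:energy}
\F_R[\varphi]+\iint_{|x|+|y|\le R}\varphi(x)\chi(y)\,d\Pi\le Q(R-r_0)\qquad(R\ge1).
\end{equation}
On $\{|x|\le1\}$ we have $\varphi\le\lambda^2|x|^2$. As $\kappa<\frac12$, it follows that
$\int\varphi\,d\eta\le\lambda^2\le\delta_0^2/\rho$. In particular $Q(R)\le\delta_0/\rho$ for $R<r_0$.

We shall prove that, for small $\delta_0$ and all $R\ge r_0$,
\begin{equation}\label{eq:ind}
Q(R-r_0)\le\delta_0/\rho\quad\Longrightarrow\quad Q(R)\le C\delta_0^2/\rho.
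\end{equation}
If $C\delta_0\le1$, induction in steps of length $r_0$ then gives $Q\le\delta_0/\rho$ everywhere, and
the Lemma follows from \eqref{eq:energy}. Assume therefore that $Q(R-r_0)\le\delta_0/\rho$.

\emph{Step 2: sizes below $\rho$.} Let $R'=\min\{R,\rho\}$. We claim that
\begin{equation}\label{eq:small}
\int_{|x|\le z}G\,df\le C\lambda z^{\sigma-\kappa}\qquad\text{for }0<z\le R'.
\end{equation}
For $z\le1$ this follows from $G\le2\lambda|\ell|$ and \eqref{eq:L1}. For $z\ge1$ we use
$G\le\varphi+\lambda|\ell|$. The second term is again handled by \eqref{eq:L1}. For the first,
\eqref{eq:F2} and \eqref{eq:energy} give
\[
\int_{|x|\le z}\varphi\,df\le Cz^\sigma\delta_0/\rho=C\lambda z^\sigma\rho^{-\kappa}
\le C\lambda z^{\sigma-\kappa}.
\]
This proves \eqref{eq:small}. Now $K(x,y)\le C|x|^\gamma$ for $|y|\le|x|$, and $\gamma+2\sigma=1$.
Summing over $z=2^{-j}R'$, $j\ge0$, we find that the region $|x|\le R'$ contributes to the double
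integral in $Q(R)$ at most
\[
C\sum_zz^\gamma(\lambda z^{\sigma-\kappa})^2\le C\lambda^2\rho^{1-2\kappa}=C\delta_0^2/\rho.
\]

\emph{Step 3: sizes above $\rho$.} Suppose that $R>\rho$. By \eqref{eq:L1}, the part of $S_{2\rho}$
where $\lambda|\ell|>1$ has $f$-measure at most
$C\lambda\rho^{\sigma-\kappa}=C\delta_0\rho^{\sigma-1}$. On the rest of $S_{2\rho}$ we have $U\le-1$,
by \eqref{eq:U}. For small $\delta_0$, the lower bound in \eqref{eq:G} thus gives
\[
\int K(x,y)\chi(y)f(dy)\ge c|x|^\gamma\rho^{\sigma-1}\qquad\text{for }|x|\ge\rho.
\]
Since $\chi\le1$, the left side of \eqref{eq:energy} is at least
$\iint_{|x|\le R}\varphi(x)\chi(y)\,d\Pi$. Therefore
\[
\int_{\rho<|x|\le R}|x|^\gamma\varphi\,df\le C\delta_0\rho^{-\sigma}.
\]
Lemma~\ref{lem:elem} and \eqref{eq:U} give
$G\le2\varphi+\cf{U>0}\le2\varphi+\lambda\rho|\ell|/|x|$. Also, \eqref{eq:L1} and dyadic summation
give $\int_{|x|>\rho}|x|^{\gamma-1}|\ell|\,df\le C\rho^{-\sigma-\kappa}$. Hence
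\[
I:=\int_{\rho<|x|\le R}|x|^\gamma G\,df\le C\delta_0\rho^{-\sigma}.
\]
For $|y|>\rho$ we have $\omega(y)\le C(|y|/\rho)^\gamma$, because $m\ge-\gamma$. Together with
\eqref{eq:small}, this yields
\[
\int_{|y|\le R}\omega G\,df\le C\lambda\rho^{\sigma-\kappa}+C\rho^{-\gamma}I
\le C\delta_0\rho^{\sigma-1}.
\]
The region $\rho<|x|\le R$ therefore contributes at most
$CI\delta_0\rho^{\sigma-1}\le C\delta_0^2/\rho$ to $Q(R)$. This proves \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $R>1$. Lemma~\ref{lem:exp} and \eqref{eq:F2} at $R/b$, together with \eqref{eq:G}, give
$\int\psi(U)\,dP_R\le CR/\rho$. For $\vep\in(0,1]$ choose
\[
\rho=\Big(\frac{2m+1}{\delta_0\vep}\Big)^{1/\kappa}\ge1,
\]
so that $\lambda\vep=(2m+1)/\rho$. By \eqref{eq:U}, $U\ge R/\rho$ on $S_R\cap\{\ell>\vep|x|\}$.
Consequently,
\[
P_R(\ell>\vep|x|)\le\min\Big\{1,\frac{CR/\rho}{\psi(R/\rho)}\Big\}\le Ce^{-R/(2\rho)}
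=C\exp(-c\vep^{1/\kappa}R).
\]
For $\vep>1$ the event is empty. We apply this bound to the $2d$ functions
$\pm(x_j-\theta_{0,j}\sum_ix_i)$, with $\vep/d$ in place of $\vep$. Undoing the normalization gives
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aniso}]
The measure $wf$ is a stationary injection solution for $K_0$ with the same source, so
Theorem~\ref{thm:general} applies to it. Dividing by $w$ changes the probabilities on $S_R$ by at
most the stated factor. If $\log w=o(|x|)$, this factor is $e^{o(R)}$, and so
$P_R(|\theta-\theta_0|>\vep)\to0$ for each $\vep>0$. A diagonal argument provides $\delta(R)$.
\end{proof}

\section{The volume distribution for kernels of Brownian type}\label{sec:size}

We now prove Theorem~\ref{thm:size}. From here on $K$ is given by \eqref{eq:Br}, the normalization of
Section~\ref{sec:norm} is no longer used, and constants may depend on $K$, $\eta$ and $f$. Replacing
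$(f,\eta)$ by $(f/N,\eta/N^2)$, we assume that $N=1$, that is,
\[
J:=V(J_0)=\mu g_0^2+g_ag_{-a}.
\]
Let $n$ be the image of $f$ under $V$. Proposition~\ref{prop:growth} gives
$n([v,2v])\le Cv^{-1/2}$ for all $v>0$. For $q>0$ define
\[
B_\beta(q)=\int(1-e^{-qv})v^\beta\,n(dv),\qquad
u_\beta(q)=\frac{B_\beta(q)}{g_\beta q^{1/2-\beta}},\qquad
Y(q)=q\int e^{-qv}v^{3/2}\,n(dv).
\]
The functions $u_\beta$ and $Y$ are positive and bounded. If $n$ is replaced by $v^{-3/2}dv$, they
all equal $1$. The test function $1-e^{-qV}$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:BB}
\mu B_0^2+B_aB_{-a}=B_\eta,\qquad\text{where }B_\eta(q):=\int(1-e^{-qV})\,d\eta.
\end{equation}

The idea of the next proof is to write \eqref{eq:BB} as a sum of increasing functions of the three
$u_\beta$, and to multiply it by $Y-1$, which is related to each $u_\beta-1$ by an operator with a
maximum principle. This is in the spirit of the multiplier method of Zames and Falb \cite{ZF}. The
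convexity inequality in Step~3 is of the type used by C\'ordoba and C\'ordoba \cite{CC}.

\begin{proposition}\label{prop:u}
There is $\vep_0\in(0,\frac16]$ such that $|u_\beta(q)-1|\le Cq^{\vep_0}$ for all $q>0$ and all
$\beta$.
\end{proposition}

\begin{proof}
\emph{Step 1: additive form of \eqref{eq:BB}.} Let $\pi_0=\mu g_0^2/J\in(0,1)$, and define the
increasing functions
\[
\phi_{\pm a}(u)=\log u\quad(u>0),\qquad
\phi_0(u)=-\log\frac{1-\pi_0u^2}{1-\pi_0}\quad(0\le u<\pi_0^{-1/2}).
\]
All three vanish at $u=1$. By Cauchy--Schwarz, $B_0^2\le B_aB_{-a}$, so that
$\mu B_0^2\le\frac\mu{1+\mu}B_\eta$. From $t/(1+t)\le1-e^{-t}\le t$ we obtain
$1\le Jq/B_\eta\le1+Cq$. In particular,
$\pi_0u_0^2=\mu B_0^2/(Jq)\le\frac\mu{1+\mu}$, so $u_0$ stays in a compact subset of the domain of
$\phi_0$. By \eqref{eq:BB},
\[
\sum_\beta\phi_\beta(u_\beta)=\log\frac{B_aB_{-a}}{Jq-\mu B_0^2}
=-\log\Big(1+\frac{Jq-B_\eta}{B_\eta-\mu B_0^2}\Big),
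\]
and therefore
\begin{equation}\label{eq:sumphi}
\Big|\sum_\beta\phi_\beta(u_\beta(q))\Big|\le\log(1+Cq).
\end{equation}

\emph{Step 2: the relation between $Y$ and $u_\beta$.} Write $\partial=q\,\frac d{dq}$ and
$r=\frac12-\beta\in(0,1)$. By Tonelli's theorem and scaling,
\begin{align*}
&\int_0^\infty\big[B_\beta(q)+t\,\partial B_\beta(q)-B_\beta(q+tq)\big]\frac{dt}{t^{2+r}}\\
&\qquad=\int n(dv)\,e^{-qv}v^\beta\int_0^\infty(e^{-tqv}-1+tqv)\frac{dt}{t^{2+r}}=C_rq^rY(q),
\end{align*}
where $C_r\in(0,\infty)$ depends only on $r$. Put
$k_\beta=\int_0^\infty(1+rt-(1+t)^r)t^{-2-r}dt\in(0,\infty)$ and
\[
\A_\beta u(q)=\frac1{k_\beta}\int_0^\infty
\Big\{t\,\partial u(q)-(1+t)^r\big[u(q+tq)-u(q)\big]\Big\}\frac{dt}{t^{2+r}}.
\]
Inserting $B_\beta=g_\beta q^ru_\beta$ gives $C_rY=g_\beta k_\beta(u_\beta+\A_\beta u_\beta)$. The
same computation applies to the measure $v^{-3/2}dv$ and shows that $C_r=g_\beta k_\beta$. Thus
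\begin{equation}\label{eq:Y}
Y=u_\beta+\A_\beta u_\beta\qquad\text{for each }\beta.
\end{equation}

\emph{Step 3: an entropy inequality.} Let $\Phi_\beta(u)=\int_1^u\phi_\beta$ and
$H_\beta(q)=\Phi_\beta(u_\beta(q))$. The function $\Phi_\beta$ is convex, continuous up to $u=0$ and
positive for $u\ne1$, and $\Phi_\beta''(1)>0$. Hence $H_\beta\ge c(u_\beta-1)^2$. Since
$(t+t^2/2)e^{-t}\le1-e^{-t}$, we have $|\partial u_\beta|+|\partial^2u_\beta|\le Cu_\beta$. It follows
that $H_\beta$, $\partial H_\beta$ and $\partial^2H_\beta$ are bounded.

The convexity inequality $\Phi_\beta(u')-\Phi_\beta(u)\ge\phi_\beta(u)(u'-u)$ implies both
\[
(u_\beta-1)\phi_\beta(u_\beta)\ge H_\beta\qquad\text{and}\qquad
\phi_\beta(u_\beta)\,\A_\beta u_\beta\ge\A_\beta H_\beta.
\]
Summing over $\beta$ and using \eqref{eq:Y} and \eqref{eq:sumphi}, we obtain
\begin{equation}\label{eq:entropy}
\sum_\beta\big(H_\beta+\A_\beta H_\beta\big)\le(Y-1)\sum_\beta\phi_\beta(u_\beta)\le C\log(1+Cq).
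\end{equation}

\emph{Step 4: integration against a slowly varying weight.} For $q_0>0$ and $\vep\in(0,\frac12]$,
let $\omega(q)=[(q/q_0)^\vep+(q_0/q)^\vep]^{-1}$. Then $|\partial\omega|\le\vep\omega$ and
$|\partial^2\omega|\le\vep^2\omega$. The adjoint of $\A_\beta$ with respect to $dq/q$ acts by
\[
\A^*_\beta\omega(q)=\frac1{k_\beta}\int_0^\infty
\Big\{-t\,\partial\omega(q)-(1+t)^r\Big[\omega\Big(\frac q{1+t}\Big)-\omega(q)\Big]\Big\}
\frac{dt}{t^{2+r}}.
\]
For $t\le1$, Taylor's formula bounds the expression in braces by $C\vep t^2\omega(q)$. For $t>1$ it
is bounded by $C\vep(t+t^{r+1/2})\omega(q)$, because $(1+t)^\vep-1\le2\vep(1+t)^{1/2}$. Therefore
$|\A_\beta^*\omega|\le C\vep\omega\le\frac12\omega$ for a small $\vep$ independent of $q_0$.

We integrate \eqref{eq:entropy} against $\omega\,dq/q$. The bounds on $H_\beta$ and $\omega$ justify
Fubini's theorem and the passage to the adjoint. As $H_\beta\ge0$, we get
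\[
\frac12\sum_\beta\int_0^\infty H_\beta\,\omega\,\frac{dq}q
\le C\int_0^\infty\log(1+Cq)\Big(\frac{q_0}q\Big)^{\vep}\frac{dq}q=Cq_0^\vep.
\]
In particular, $\int_{q_0}^{2q_0}(u_\beta-1)^2\,dq/q\le Cq_0^\vep$. Since $u_\beta$ is bounded and
Lipschitz in $\log q$, the left side is at least $c|u_\beta(q_0)-1|^3$. The claim follows with
$\vep_0=\vep/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\varrho_0=v^{1/2}n$ and $W(v)=v^{-1/2}(1-e^{-v})$. Then $\int W(qv)\varrho_0(dv)=g_0u_0(q)\to g_0$
as $q\to0$. Moreover, $\int_0^\infty W(v)v^{i\tau-1}dv=-\Gamma(i\tau-\frac12)\neq0$. By
Proposition~\ref{prop:wiener}, \eqref{eq:wiener} holds for $\varrho_0$ with $z=1$ and every function
in $\mathcal W$. We apply it to $v^{-1/2}\phi(v)$, with $q=1/R$.
\end{proof}

\section{Sharp localization for kernels of Brownian type}\label{sec:brown}

It remains to prove Theorem~\ref{thm:brown}. We keep the notation of Section~\ref{sec:size}, take
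$\eta=\sum_js_j\delta_{e_j}$, and label the types so that $v_1\le\dots\le v_d$. Recall that
$\nu=1-\kappa_*=\frac12+a+w_*\in(\frac12,1)$.

For $\ell\in\mathcal L$ and $k\ge0$, let $\varrho_k$ be the image of $V^{1/2-k\nu}\ell^kf$ under $V$.
For $k\ge1$, define the rescaled moments
\[
T^{(k)}_\beta(q)=q^{k\nu+\beta-1/2}\int\ell^kV^\beta e^{-qV}df
=\int(qv)^{k\nu+\beta-1/2}e^{-qv}\,\varrho_k(dv).
\]
We use the test function $\ell^ke^{-qV}$ in \eqref{eq:weak}, expand $(\ell(x)+\ell(y))^k$, and
multiply by $q^{k\nu-1}$. This gives
\begin{equation}\label{eq:hier}
\sum_\beta\mu_\beta g_{-\beta}u_{-\beta}T^{(k)}_\beta
=q^{k\nu-1}\int\ell^ke^{-qV}d\eta
+\frac12\sum_{i=1}^{k-1}\binom ki\sum_\beta\mu_\beta T^{(i)}_\beta T^{(k-i)}_{-\beta}.
\end{equation}

\subsection{The mean deviation}

The functions $\ell_j(x)=x_j/s_j-x_{j+1}/s_{j+1}$, $1\le j<d$, form a basis of $\mathcal L$. The next
Lemma expresses that, after a change of time, the volume of the cluster containing a tagged monomer
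is a stochastically monotone Markov process. Its proof uses the standard uniformization of a jump
process.

\begin{lemma}\label{lem:sign}
Fix $j<d$ and let $M(z)=\int_{V\le z}\ell_jV^{-a}\,df$. Then $M\ge0$. If $v_j=v_{j+1}$, then $M=0$.
\end{lemma}

\begin{proof}
Let $\widetilde K(v,v')=(v')^a+2\mu v^a+v^{2a}(v')^{-a}$, which is increasing in $v$. Fix $z>0$, and
consider bounded Borel functions $\phi$ on $[0,\infty)$ which vanish on $(z,\infty)$. The test
function $\ell_j\phi(V)$ gives
\begin{equation}\label{eq:tag}
\iint\widetilde K(v,v')\big[\phi(v)-\phi(v+v')\big]\,n(dv')\,dM(v)=\phi(v_j)-\phi(v_{j+1}).
\end{equation}
Let $\Lambda=\int\widetilde K(z,v')n(dv')\in(0,\infty)$. Define $\mathcal P\phi(v)=0$ for $v>z$, and
\[
\mathcal P\phi(v)=\frac1\Lambda\int\Big\{\big[\widetilde K(z,v')-\widetilde K(v,v')\big]\phi(v)
+\widetilde K(v,v')\phi(v+v')\Big\}n(dv')\qquad\text{for }v\le z.
\]
The operator $\mathcal P$ preserves positivity, and the left side of \eqref{eq:tag} equals
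$\Lambda\int(\phi-\mathcal P\phi)\,dM$.

If $\phi$ is non-negative and non-increasing, then so is $\mathcal P\phi$. Indeed, increasing $v$
lowers both $\phi(v)$ and $\phi(v+v')$, and it moves weight from the larger of these values to the
smaller one. For such $\phi$ the right side of \eqref{eq:tag} is non-negative. Iterating from
$\phi=\mathbf 1_{[0,z]}$, we obtain
\[
M(z)\ge\int\mathcal P^i\mathbf 1_{[0,z]}\,dM\qquad\text{for all }i\ge1,
\]
with equality if $v_j=v_{j+1}$.

For $\phi(v)=e^{-v}\cf{v\le z}$ we have $\mathcal P\phi\le(1-c_z)\phi$, where
$c_z=\Lambda^{-1}\int v^a(1-e^{-v})n(dv)>0$. Since $\mathbf 1_{[0,z]}\le e^z\phi$, it follows that
$\mathcal P^i\mathbf 1_{[0,z]}\to0$ uniformly. The measure $dM$ has finite variation on $[0,z]$, so
both claims follow.
\end{proof}

\begin{proposition}\label{prop:mean}
There is a linear functional $\zeta$ on $\mathcal L$ such that, for every $\ell\in\mathcal L$,
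\[
\lim_{q\to0}T^{(1)}_\beta(q)=\zeta(\ell)\,\Gamma\big(\nu+\beta-\tfrac12\big),
\]
and \eqref{eq:wiener} holds for $\varrho_1$ with $z=\zeta(\ell)$ and all $W\in C^2_c(0,\infty)$.
Moreover, $\zeta(\ell_j)<0$ if $v_j<v_{j+1}$, and $\zeta(\ell_j)=0$ if $v_j=v_{j+1}$.
\end{proposition}

\begin{proof}
By linearity it suffices to consider $\ell=\ell_j$. Let $M$ be as in Lemma~\ref{lem:sign}. Then
$\varrho_1=v^{-w_*}dM$, so there is nothing to prove if $v_j=v_{j+1}$. Assume that $v_j<v_{j+1}$.

The function $M$ vanishes near $0$, and $0\le M(v)\le Cv^{1/2-a}$ by Proposition~\ref{prop:growth}.
An integration by parts gives $T^{(1)}_\beta=q^{w_*}X_\beta$, where
\[
X_\beta(q)=\int_0^\infty\chi_\beta(qv)M(v)\frac{dv}v,\qquad
\chi_\beta(t)=(t-a-\beta)\,t^{a+\beta}e^{-t}.
\]
For each $\beta$ we have
\begin{equation}\label{eq:chi}
|\chi_\beta(t)|+t|\chi_\beta'(t)|\le Ct^ae^{-t/2},
\end{equation}
and $\int_0^\infty\chi_\beta(t)t^{w-1}dt=w\,\Gamma(w+a+\beta)$ for $\re w>-a$. Equation
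\eqref{eq:hier} with $k=1$ becomes
\begin{equation}\label{eq:lin}
\sum_\beta\mu_\beta g_{-\beta}X_\beta
=q^{a-1/2}\big(e^{-qv_j}-e^{-qv_{j+1}}\big)+\sum_\beta\mu_\beta g_{-\beta}(1-u_{-\beta})X_\beta.
\end{equation}

Let $w_c\in[-\infty,\frac12-a]$ be the abscissa of convergence of $\widehat M$, and let
$w_1=\max\{w_c,-a\}$. By \eqref{eq:chi}, $\int_0^\infty q^{w-1}|X_\beta|\,dq<\infty$ for all real
$w>w_1$. Multiplying \eqref{eq:lin} by $q^{w-1}$ and integrating, we get
\begin{equation}\label{eq:mellin}
\Gamma(w+1)\Psi(w)\widehat M(w)=\Xi(w)\qquad(\re w>w_1),
\end{equation}
where $\Xi$ is the Mellin transform of the right side of \eqref{eq:lin}. The transform of its first
term is holomorphic for $\re w>-a-\frac12$. By Proposition~\ref{prop:u}, that of the second term is
holomorphic for $\re w>w_1-\vep_0$. Thus $\Xi$ is holomorphic for $\re w>w_1-\vep_0$.

Suppose that $w_c\le-a$. As $w\downarrow-a$, the function $\Xi$ stays bounded while
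$\Psi\to-\infty$. Hence $\widehat M(w)\to0$. Since $M\ge0$, Fatou's lemma gives $M=0$ almost
everywhere, and this contradicts \eqref{eq:lin}. So $w_c>-a$.

By \eqref{eq:mellin}, $\widehat M$ now extends meromorphically to a neighbourhood of
$\{\re w\ge w_c\}$, with poles only at zeros of $\Psi$. By Landau's theorem, $w_c$ is a pole.
Lemma~\ref{lem:symbol} shows that $w_c=w_*$, that this pole is simple, and that there is no other
pole with $\re w\ge w_*$. Its residue $A$ is positive, because $M\ge0$. The Wiener--Ikehara theorem
gives
\[
I(v):=\int_0^vM\sim\frac{A\,v^{1+w_*}}{1+w_*}\qquad\text{as }v\to\infty.
\]
In particular, $I(v)\le Cv^{1+w_*}$ for all $v>0$.

Let $\chi\in C^1(0,\infty)$ satisfy the bound \eqref{eq:chi}. We integrate by parts against $I$ and
use dominated convergence, which applies because $a+w_*>0$. This yields
\[
\lim_{q\to0}q^{w_*}\int_0^\infty\chi(qv)M(v)\frac{dv}v=A\int_0^\infty\chi(t)t^{w_*-1}dt.
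\]
The choices $\chi=\chi_\beta$ and $\chi(t)=-t\,(t^{-w_*}W(t))'$ give the two asserted limits, with
$\zeta(\ell_j)=Aw_*<0$.
\end{proof}

\subsection{Higher moments}

Fix $\ell\in\mathcal L$, and fix $q_1\in(0,1]$ such that $u_\beta\ge\frac12$ on $(0,q_1]$ for all
$\beta$. We bound all the moments at once through partial sums of their generating series, a device
used for the Boltzmann equation in \cite{ACGM}.

\begin{lemma}\label{lem:mom}
There is $t_0>0$ such that, for all $q\le q_1$ and all $\beta$,
\begin{equation}\label{eq:mom}
\sum_{i\ge1}\frac{t_0^{2i}}{(2i)!}\,T^{(2i)}_\beta(q)\le1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $q\le q_1$ and let $y_k=\max_\beta|T^{(k)}_\beta(q)|/k!<\infty$. The constants below do not
depend on $q$ or $k$. By Proposition~\ref{prop:mean}, $y_1\le C$. For even $k$, all the terms on the
left of \eqref{eq:hier} are non-negative, and $k\nu>1$. Hence
\[
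y_k\le\frac{C^k}{k!}+C\sum_{i=1}^{k-1}y_iy_{k-i}\qquad(k\ge2\text{ even}).
\]
For odd $k\ge3$, the Cauchy--Schwarz inequality gives $y_k\le2(y_{k-1}y_{k+1})^{1/2}$, and thus
$y_kt^k\le y_{k-1}t^{k-1}+y_{k+1}t^{k+1}$ for $t\ge0$.

Let $p_l(t)=\sum_{i=1}^ly_{2i}t^{2i}$. Then $\sum_{k=1}^{2l}y_kt^k\le Ct+3p_l(t)$. Summing the
inequality for even $k\le2l$, we obtain
\[
p_l(t)\le C_*\big(t^2+p_l(t)^2\big)\qquad(0\le t\le1),
\]
with $C_*\ge1$ independent of $l$ and $q$. For $t\le t_0:=1/(4C_*)$, this excludes the value
$p_l(t)=1/(2C_*)$. Since $p_l$ is continuous and $p_l(0)=0$, we conclude that $p_l(t_0)<1/(2C_*)$. It
remains to let $l\to\infty$.
\end{proof}

\begin{lemma}\label{lem:conv}
For every $k\ge0$, \eqref{eq:wiener} holds for $\varrho_k$ with $z=\zeta(\ell)^km_k$ and all
$W\in C_c(0,\infty)$. Moreover, $0\le m_k\le(Ck^{\kappa_*})^k$ for even $k\ge2$.
\end{lemma}

\begin{proof}
The measures $\varrho_k$ are locally finite and vanish near $0$. They satisfy
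$\sup_R|\varrho_k|([R,2R])<\infty$. For $k=0$ this is the growth bound, for even $k\ge2$ it follows
from Lemma~\ref{lem:mom}, and for odd $k$ from the Cauchy--Schwarz inequality. In the same way, each
$T^{(k)}_\beta$ with $k\ge2$ is bounded on $(0,q_1]$. The case $k=0$ is Theorem~\ref{thm:size}. The
case $k=1$ follows from Proposition~\ref{prop:mean} by uniform approximation of $W$.

Put $z_0=1$ and $z_1=\zeta(\ell)$. Let $k\ge2$, and assume that
$T^{(i)}_\beta\to z_i\Gamma(i\nu+\beta-\frac12)$ as $q\to0$, for $1\le i<k$. Then the right side of
\eqref{eq:hier} converges. Since $u_\beta\to1$, the integral $\int W_k(qv)\varrho_k(dv)$ has the same
limit, where
\[
W_k(v)=\sum_\beta\mu_\beta g_{-\beta}\,v^{k\nu+\beta-1/2}e^{-v}.
\]
All the exponents here are positive, so each term belongs to $\mathcal W$. Furthermore,
\[
\int_0^\infty W_k(v)v^{i\tau-1}dv=\Gamma(w)\Psi(w),\qquad w=k\nu-a-\tfrac12+i\tau.
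\]
This is non-zero by Lemma~\ref{lem:symbol}, because $\re w>0$. Proposition~\ref{prop:wiener} therefore
gives a number $z_k$ such that \eqref{eq:wiener} holds for $\varrho_k$, with $z=z_k$, on all of
$\mathcal W$. In particular $T^{(k)}_\beta\to z_k\Gamma(k\nu+\beta-\frac12)$, which completes the
induction.

Since $g_{-\beta}=-\Gamma(-\beta-\frac12)$, the limit of \eqref{eq:hier} is the recursion
\eqref{eq:rec} for $(z_k)$. By homogeneity, $z_k=\zeta(\ell)^km_k$.

The volumes are not all equal, so we can choose $\ell$ with $\zeta(\ell)=1$. Letting $q\to0$ in
\eqref{eq:mom} then gives $0\le m_k\Gamma(k\nu-\frac12)\le t_0^{-k}k!$ for even $k\ge2$. Stirling's
formula yields the last claim.
\end{proof}

\begin{lemma}\label{lem:unb}
No bounded random variable has the moments $(m_k)$.
\end{lemma}

\begin{proof}
Suppose that $Z$ has these moments and that $\Theta=\operatorname{ess\,sup}|Z|<\infty$. Then
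$\Theta\ge m_1=1$. Let $Z_1,Z_2$ be independent copies of $Z/\Theta$.

For even $k\ge4$, divide \eqref{eq:rec} by $\Theta^k\Gamma(k\nu-1)$. By Stirling's formula, the terms
with $i\in\{0,1,k-1,k\}$ are $O(k^2)$. The remaining terms are convergent Beta integrals. Thus
\begin{equation}\label{eq:beta}
\int_0^1\E\,\Sigma_k\big(t^\nu Z_1,(1-t)^\nu Z_2\big)\,\varpi(t)\,dt=O(k^2),
\end{equation}
where
\[
\Sigma_k(X,X')=\sum_{i=2}^{k-2}\binom kiX^i(X')^{k-i},\qquad
\varpi(t)=\sum_\beta\mu_\beta t^{\beta-3/2}(1-t)^{-\beta-3/2}.
\]
Let $|X|,|X'|\le1$. Convexity gives $(X+X')^k\ge X^k+kX^{k-1}X'$, and the same holds with $X$ and
$X'$ exchanged. Hence
\[
\Sigma_k(X,X')\ge-(k+1)\min\{|X|,|X'|\}^2.
\]
As $2\nu-a>\frac12$, we have $\int_0^1\min\{t,1-t\}^{2\nu}\varpi\,dt<\infty$. So the negative part of
$\Sigma_k$ contributes $O(k)$ to \eqref{eq:beta}.

On the other hand, $\Sigma_k(X,X')\ge(X+X')^k-2k-2$. Since $2^{1-\nu}>1$, there is $c>0$ such that,
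with positive probability, $|t^\nu Z_1+(1-t)^\nu Z_2|\ge1+c$ for all $t$ with $|t-\frac12|\le c$. The
left side of \eqref{eq:beta} therefore grows exponentially in $k$, which is a contradiction.
\end{proof}

\subsection{The limit law and the optimal width}

\begin{proof}[Proof of Theorem~\ref{thm:brown}]
(i) Let $\ell(x)=x_j-\theta_{0,j}\sum_ix_i$. For $\beta=0$, the bound \eqref{eq:mom} reads
\[
\int\big(\cosh(t_0q^\nu\ell)-1\big)e^{-qV}\,df\le q^{1/2}\qquad(q\le q_1).
\]
Given $\vep\in(0,1]$, take $q=c_0\vep^{1/\kappa_*}$, where $c_0\le q_1$ is so small that
$t_0c_0^{-\kappa_*}\ge v_d+1$. On $\{|\ell|>\vep|x|\}$ we then have
$t_0q^\nu|\ell|\ge(v_d+1)q|x|\ge qV+q|x|$. If $qR\ge1$, the integrand is thus at least $ce^{qR}$ on
$S_R\cap\{|\ell|>\vep|x|\}$. Since $f(S_R)\ge cR^{-1/2}$, we obtain
\[
P_R(|\ell|>\vep|x|)\le C(qR)^{1/2}e^{-qR}\le Ce^{-qR/2}.
\]
The final bound is trivial if $qR<1$, and the event is empty if $\vep>1$. Summing over $j$, with
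$\vep/d$ in place of $\vep$, proves (i).

(ii) Let $W\in C_c(0,\infty)$ be non-negative and non-zero, and consider the probability measure
proportional to $W(V/R)V^{1/2}f$. By Lemma~\ref{lem:conv}, the $k$th moment of $\ell/V^\nu$ under
this measure tends to $\zeta(\ell)^km_k$ as $R\to\infty$. The bound on $m_k$ implies Carleman's
condition. Taking first $\zeta(\ell)=1$, we see that $(m_k)$ is the moment sequence of a unique law,
that of $Z$. For every $\ell\in\mathcal L$, the method of moments then gives
$\ell/V^\nu\to\zeta(\ell)Z$ in law.

Let $\xi_0$ be the vector with components $\zeta(x_j-\theta_{0,j}\sum_ix_i)$. These components sum to
zero, and $\ell(\xi_0)=\zeta(\ell)$ for all $\ell\in\mathcal L$. By the Cram\'er--Wold theorem,
$(x-|x|\theta_0)/V^\nu\to Z\xi_0$ in law, for every $W$ as above. Together with
Theorem~\ref{thm:size}, this shows that the image of $R^{1/2}f$ under
\[
x\mapsto\Big(\frac{V(x)}R,\ \frac{x-|x|\theta_0}{V(x)^\nu}\Big)
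\]
converges to $v^{-3/2}dv\otimes\operatorname{Law}(Z\xi_0)$, weakly on $I\times\R^d$ for each compact
interval $I\subset(0,\infty)$.

Now $V(x)$ is comparable to $|x|$, and $V(x)-|x|V(\theta_0)=V(x-|x|\theta_0)$. Since $\nu<1$, it
follows that $V(x)/|x|\to V(\theta_0)$ in measure on these sets. The limit measure gives no mass to
the endpoints of $[V(\theta_0),V(\theta_0)/b]$, so we may condition on $S_R$. Under $P_R$ we obtain
\[
|x|^{\kappa_*}(\theta-\theta_0)=\frac{x-|x|\theta_0}{|x|^\nu}\longrightarrow Z\xi\quad\text{in law},
\qquad\xi=V(\theta_0)^\nu\xi_0.
\]
The stated properties of $\xi$ follow from the signs of $\zeta(\ell_j)$ in
Proposition~\ref{prop:mean}. By Lemma~\ref{lem:unb}, $Z$ is unbounded and in particular not constant.
It is not Gaussian either, because $m_k^{1/k}\le Ck^{\kappa_*}=o(k^{1/2})$ along even $k$.

(iii) If $R^{\kappa_*}\delta(R)\to\infty$, then \eqref{eq:loc} follows from (i). Otherwise there are
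$C_0<\infty$ and $R_i\to\infty$ with $R_i^{\kappa_*}\delta(R_i)\le C_0$. By (ii) and the
unboundedness of $Z$,
\[
\limsup_{i\to\infty}P_{R_i}\big(|\theta-\theta_0|\le\delta(R_i)\big)
\le\mathbb P\big(|Z|\,|\xi|\le b^{-\kappa_*}C_0\big)<1.
\]
Hence \eqref{eq:loc} fails.

Finally, the range of $\kappa_*$ was determined in Lemma~\ref{lem:symbol}.
\end{proof}

\end{document}
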